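# An elementary proof of the Doran–Kerr theorem on higher Green's functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doran and Kerr proved the geometric Gross–Zagier conjecture in weight four for special modular families of K3 surfaces with rational total space. We derive their theorem from one identity between differential forms and the Cauchy–Schwarz inequality. The only Hodge theory needed is that of compact Kähler manifolds, and the structure of the singular fibres plays no role. The proof also covers unirational total spaces.

## 1. Introduction

### Known results

Gross and Zagier [GZ] conjectured that suitable higher Green's functions take values in $\overline{\mathbb Q}\log\overline{\mathbb Q}$ at CM points. For $\Gamma_0(N)$ this was proved analytically by Li [L] and Bruinier–Li–Yang [BLY]. The *geometric* conjecture asks that the Green's function be the regulator of a higher Chow cycle.

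The geometric approach goes back to Zhang [Z], Mellit [M] and Kerr [K]. In weight four and level one, Mellit found a cycle for the pole at $i$, and Brown–Fonseca [BF] gave a motivic proof for all CM points. Doran and Kerr [DK, Theorem 3.4] proved the geometric conjecture in weight four for every special modular K3 family with rational total space. A recent preprint of Du [Du] obtains rational equivalences among Heegner cycles on Kuga–Sato varieties. I know of no other proof of the Doran–Kerr theorem.

### Setting

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be discrete of finite covolume. Let $C\subset\Gamma\backslash\mathfrak H$ be the complement of a finite set containing the elliptic points. Write $\overline C$ for its smooth completion and $\mathfrak H^\circ\subset\mathfrak H$ for its preimage.

Let $X$ be a smooth complex projective threefold, and let $f:X\to\overline C$ be smooth over $C$ with K3 fibres. Put $Y=f^{-1}(C)$ and $F=X\setminus Y$. For $\tau=x+iy\in\mathfrak H^\circ$, let $Y_\tau$ be the fibre over the image of $\tau$. Fix a Kähler metric on $X$. Our only modularity assumption is the following.

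**(M)** Over $\mathfrak H^\circ$ there are linearly independent flat classes $v_0,v_1,v_2\in H^2(Y_\tau,\mathbb Q)$ such that $v_0+v_1\tau+v_2\tau^2$ spans $H^{2,0}(Y_\tau)$.

Let $V$ be the rational span of the $v_k$. Since $H^{2,0}$ is isotropic, the only nonzero products among them are $\langle v_1,v_1\rangle=-2\langle v_0,v_2\rangle>0$. Put $\lambda=(2\langle v_1,v_1\rangle)^{-1/2}$ and

$$\omega_\tau=\lambda(v_0+v_1\tau+v_2\tau^2),\qquad 
\eta_\tau=\frac{\omega_\tau}{y}-i\omega'_\tau=\frac{\lambda}{y}\,(v_0+v_1x+v_2|\tau|^2). \tag{1}$$

Then $\langle\omega,\bar\omega\rangle=y^2$ and $\langle\eta,\eta\rangle=-\frac12$. The class $\eta$ is real and orthogonal to $\omega$, so it has type $(1,1)$. It is primitive, because the Kähler class is flat and orthogonal to every $\omega_\tau$, hence to $V$. We identify $\omega_\tau$ and $\eta_\tau$ with their harmonic representatives.

For $\gamma\in\Gamma$, the ratio $\omega_{\gamma\tau}/(\gamma'(\tau)\omega_\tau)$ is holomorphic of modulus one, so it is a constant $\chi(\gamma)$. With (1) this gives

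$$\omega_{\gamma\tau}=\chi(\gamma)\gamma'(\tau)\,\omega_\tau,\qquad \eta_{\gamma\tau}=\chi(\gamma)\,\eta_\tau. \tag{2}$$

Since $\eta$ is real, $\chi$ is a character with values $\pm1$.

**Green's functions.** Let $Q(t)=\frac t2\log\frac{t+1}{t-1}-1$. The weight four Green's function with pole at $b\in\mathfrak H^\circ$ is

$$G_b(\tau)=-\sum_{\gamma\in\Gamma}\chi(\gamma)\,Q\big(\cosh \operatorname{dist}(\tau,\gamma b)\big).$$

It transforms by $\chi$, tends to zero at the cusps, and satisfies, as a distribution,

$$LG_b=2\pi\sum_\gamma\chi(\gamma)\,\delta_{\gamma b},\qquad L=\partial_x^2+\partial_y^2-2y^{-2} \tag{3}$$

(see [GZ, II.2]).

**Regulators.** A class $W\in\mathrm{CH}^2(X\setminus Y_b,1)$ is represented by a finite sum $\sum(S_k,g_k)$. Here $g_k$ is a nonzero rational function on a surface $S_k\subset X$, and the *boundary* $\sum\operatorname{div}g_k$ is supported on $Y_b$. The real regulator $r_W(\tau)\in H^{1,1}(Y_\tau,\mathbb R)$ is a continuous section over $\mathfrak H^\circ\setminus\Gamma b$. On all but finitely many fibres of $f$, it is the class of the $\partial\bar\partial$-closed current

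$$R_\tau=\sum\log|g_k|\,\delta_{S_k\cap Y_\tau}.$$

Put $G_W(\tau)=\langle r_W(\tau),\eta_\tau\rangle$.

**Theorem.** *Assume (M), and assume that $X$ is unirational. For every imaginary quadratic $b\in\mathfrak H^\circ$ there are $W\in\mathrm{CH}^2(X\setminus Y_b,1)$ and $q\in\mathbb Q^\times$ such that*

$$G_W=q\,\lambda\operatorname{Im}(b)\,G_b.$$

This contains [DK, Theorem 3.4], as we check in §5.

### What is new

The plan is that of [DK]: show that the CM cycle is torsion, then identify the regulator by uniqueness. The contribution here is a direct proof of both steps.

For the first step, [DK] uses the Hodge structure on the intersection cohomology of a degenerating variation, and compares it with that of a compactified Kuga threefold. For the second, it transfers the cycle to the Kuga threefold and uses admissible normal functions, their singularities, and three lemmas of [K].

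We use none of these, nor mixed Hodge structures or the Eichler–Shimura isomorphism. In both steps, identity (5) below gives the differential equation, and inequality (4) gives the bound at the singular fibres.

## 2. Tools

### Two facts of classical Hodge theory

On a compact Kähler manifold, let $\mathsf H$ be harmonic projection and $\mathsf G$ the Green operator of $\Delta_{\bar\partial}=\Delta_\partial$. They act on currents, and $\mathsf G\xi$ is smooth wherever $\xi$ is.

**(H1)** *An exact current $\xi=\xi^{p+1,0}+\xi^{p,1}$ equals $d\sigma$, where $\sigma=\bar\partial^*\mathsf G\xi^{p,1}$ has type $(p,0)$.*

Indeed, $\xi^{p,1}$ is $\bar\partial$-closed with no harmonic part, so it equals $\bar\partial\sigma$. Then $\xi-d\sigma$ is an exact holomorphic form, hence zero.

**(H2)** *Modulo the images of $\partial$ and $\bar\partial$, a current $R$ equals $\mathsf HR+\bar\partial^*\partial^*\mathsf G^2\partial\bar\partial R$. This is smooth wherever $\partial\bar\partial R$ is.*

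To see this, apply the Hodge decomposition for $\partial$ and then for $\bar\partial$, and use $\bar\partial\partial^*=-\partial^*\bar\partial$. Such smoothing is standard for Green currents [GS, §1].

### The inequality

The form $\omega_\tau$ is self-dual and $\eta_\tau$ is anti-self-dual, so their $L^2$ norms are $y$ and $1/\sqrt2$. All smooth fibres have the same volume $A^2$. By Cauchy–Schwarz, every 2-form $\beta$ that is smooth near $Y_\tau$ satisfies

$$\Big|\int_{Y_\tau}\beta\wedge\omega_\tau\Big|\le A\,y\,\sup_{Y_\tau}|\beta|,\qquad 
\Big|\int_{Y_\tau}\beta\wedge\eta_\tau\Big|\le A\sup_{Y_\tau}|\beta|. \tag{4}$$

### The identity

Let $D\subset\mathfrak H^\circ$ be a disc that embeds in $C$, and let $Y_D\subset X$ be its preimage.

**Lemma.** *On $Y_D$ there are a smooth $(2,0)$-form $w$ and a smooth real $(1,1)$-form $e$, restricting to $\omega_\tau$ and $\eta_\tau$ on each fibre, such that*

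$$dw=i\,d\tau\wedge(e-w/y). \tag{5}$$

*Proof.* The Hodge numbers of the fibres are constant, so their operators $\mathsf H$ and $\mathsf G$ vary smoothly with $\tau$. Choose any smooth extensions $w_0,e_0$ of the required types.

The 3-form $d\tau\wedge w_0$ is holomorphic, hence closed. Therefore $dw_0=d\tau\wedge\theta$, where $\theta$ has no $(0,2)$-part. By Cartan's formula, $\theta|_{Y_\tau}$ is closed and represents $\omega'_\tau$.

By (1), the form $\xi=\theta-i(e_0-w_0/y)$ is exact on each fibre. Applying (H1) fibrewise gives a smooth $(1,0)$-form $\sigma$ on $Y_D$ such that $\xi-d\sigma$ vanishes on the fibres. Since $\xi-d\sigma$ has no $(0,2)$-part,

$$d\tau\wedge(\xi-d\sigma)=i\,d\tau\wedge d\bar\tau\wedge\mu$$

for some $(1,0)$-form $\mu$. Take $w=w_0+d\tau\wedge\sigma$ and $e=e_0+d\bar\tau\wedge\mu+d\tau\wedge\bar\mu$. ∎

## 3. The CM cycle is torsion

**Proposition 1.** *Let $X$ be unirational, and let $Z$ be a divisor on $Y_b$ whose class lies in $V$. Then a nonzero multiple of $Z$ is rationally equivalent to zero on $X$.*

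*Proof.* Unirationality gives $H^1(X,\mathbb C)=H^{3,0}(X)=0$. We first show that a multiple of $Z$ has zero Abel–Jacobi invariant.

**Step 1: a chain bounding $Z$.** Let $\widetilde Y$ be the pullback of $Y$ to the universal cover of $C$. It is homotopy equivalent to a fibre. The deck group acts by isometries on $V\subset H_2(\widetilde Y,\mathbb Q)$.

There is no fixed vector $v\neq0$. Otherwise, by (2), $\Gamma$ would preserve the zero set of the vector field $\langle v,\omega_\tau\rangle\partial_\tau$ on $\mathbb P^1$, whereas $\Gamma$ has no finite orbit. Hence $V$ is spanned by the vectors $\ell v-v$, with $\ell$ a deck transformation and $v\in V$.

Lift $Z$ to $\widetilde Y$. After replacing $Z$ by a multiple, we can write

$$Z=\partial\widetilde T+\sum_k(\ell_ka_k-a_k), \tag{6}$$

where the $a_k$ are integral 2-cycles with classes in $V$. The image $T$ of $\widetilde T$ lies in $Y$ and has boundary $Z$.

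We claim that $\int_T\alpha=0$ for every harmonic $(2,1)$-form $\alpha$ on $X$.

**Step 2: reduction to forms that are exact near $F$.** Let $j:F'\to X$ be a resolution of the reduced surface $F$. Since $H^5(X,\mathbb C)=0$, all of $H^{2,1}(X)$ is primitive, and its Hermitian intersection form is definite. Taking an orthogonal complement gives

$$H^{2,1}(X)=j_*H^{1,0}(F')\oplus\ker j^*.$$

Suppose $\alpha$ is cohomologous to $j_*\theta$, with $\theta$ a holomorphic 1-form. By (H1), $\alpha-j_*\theta=d\sigma$, with $\sigma$ of type $(2,0)$ and smooth on $Y$. So $\int_T\alpha=\int_Z\sigma=0$.

We may therefore assume that $j^*\alpha$ is exact. By (H1), $j^*\alpha=d\sigma$ with $\sigma$ of type $(2,0)$. Every class in $H_3(F)$ lifts to a chain in $F'$ with boundary in $j^{-1}(F_{\rm sing})$. That set has complex dimension at most one, so $\sigma$ vanishes on it. Thus $\alpha$ has no periods on $F$, and it is exact on a neighbourhood that retracts onto $F$. (This is an easy case of [De, 8.2.7].)

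**Step 3: a holomorphic 3-form.** Since $H^3(Y_D)=0$, we can write $\alpha=d\beta$ on $Y_D$. Put

$$u(\tau)=\int_{Y_\tau}\beta\wedge\omega_\tau.$$

We have $\alpha\wedge w=0$ by type, so $d(\beta\wedge w)=\beta\wedge dw$. Integrating over the fibres and using (5) gives

$$du=i\Big(\int_{Y_\tau}\beta\wedge\eta_\tau-\frac uy\Big)d\tau. \tag{7}$$

In particular, $u$ is holomorphic. Changing $\beta$ by a closed form changes $u$ by a polynomial of degree at most two. Hence $\Phi=u'''$ is a well-defined function on $\mathfrak H^\circ$.

By (2), using the same $\beta$ over $D$ and $\gamma D$ gives $u(\gamma\tau)=\chi(\gamma)\gamma'(\tau)u(\tau)$. Differentiating three times gives Bol's identity $\Phi(\gamma\tau)\gamma'(\tau)^2=\chi(\gamma)\Phi(\tau)$. So $\Omega=\Phi\,d\tau\wedge\omega_\tau$ descends to a holomorphic 3-form on $Y$. (Third derivatives of Abel–Jacobi integrals are used similarly in [M].)

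Near $F$, Step 2 lets us choose $\beta$ smooth across $F$. Then (4) gives $u=O(y)$. Thus $u$ extends holomorphically across the points of $\mathfrak H\setminus\mathfrak H^\circ$. Near a cusp, Cauchy's estimate on the disc of radius $y/2$ about $\tau$ gives $\Phi=O(y^{-2})$. So $y^2|\Phi|$ is bounded on $C$, and

$$\|\Omega\|_{L^2}^2=\mathrm{const}\cdot\int_C|y^2\Phi|^2\,\frac{dx\,dy}{y^2}<\infty.$$

A square-integrable holomorphic form of top degree extends across a divisor. As $H^{3,0}(X)=0$, we conclude that $\Phi=0$.

**Step 4: proof of the claim.** Write $\alpha=d\beta$ on all of $\widetilde Y$. By Step 3, $u$ is a polynomial in $\tau$ of degree at most two. It therefore equals $\langle v,\omega_\tau\rangle$ for some $v\in V_{\mathbb C}$. Subtracting a closed form from $\beta$, we arrange that $u=0$.

The primitive $\ell_k^*\beta$ then also has $u=0$. So the closed form $\ell_k^*\beta-\beta$ is orthogonal to every $\omega_\tau$, hence to $V$. By (6) and Stokes' theorem, $\int_T\alpha=\int_Z\beta$.

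The class of $Z$ is a multiple $m\eta_b$. By (H1), $\delta_Z=m\eta_b+d\sigma$ on $Y_b$, with $\sigma$ a current of type $(1,0)$. Hence

$$\int_Z\beta=m\int_{Y_b}\beta\wedge\eta_b-\int_{Y_b}\alpha\wedge\sigma.$$

The first term vanishes by (7), and the second by type. This proves the claim, so $Z$ has zero Abel–Jacobi invariant.

**Step 5: Abel's theorem.** Resolve a dominant map $\mathbb P^3\dashrightarrow X$ to a generically finite morphism $p:X'\to X$, by blowing up points and smooth curves $B_k$. The blow-up formulas [V, I, Theorem 7.31; II, Theorem 9.27] identify the group of homologically trivial classes in $\mathrm{CH}^2(X')$ with $\bigoplus\mathrm{Pic}^0(B_k)$. They identify its Abel–Jacobi map with the sum of those of the $B_k$, which is injective by Abel's theorem. So $p^*Z=0$, and $(\deg p)Z=p_*p^*Z=0$ in $\mathrm{CH}^2(X)$. ∎

## 4. The regulator is the Green's function

This section does not use unirationality.

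**Proposition 2.** *If $W=\sum(S_k,g_k)$ has boundary $Z$ supported on $Y_b$, then $G_W=\kappa\,G_b$, where $\kappa=\langle Z,\eta_b\rangle$.*

*Proof.* Consider the current $R=\sum\log|g_k|\,\delta_{S_k}$ on $X$. The Poincaré–Lelong formula gives $2i\partial\bar\partial R=2\pi\delta_Z$.

Write $dA=dx\wedge dy$. By Fubini's theorem, $G_W$ is locally integrable on $\mathfrak H^\circ$, and

$$R(dA\wedge\xi)=\int_D R_\tau(\xi|_{Y_\tau})\,dA \tag{8}$$

for every smooth $(1,1)$-form $\xi$ with compact support in $Y_D$.

**Step 1: the differential equation.** Applying $d$ to (5) gives

$$d\tau\wedge de=-y^{-2}\,dA\wedge w.$$

The right side has type $(3,1)$. So $d\tau\wedge\bar\partial e=0$, and by conjugation $d\bar\tau\wedge\partial e=0$. It follows that $\partial e+\frac{i}{2y^2}d\bar\tau\wedge w$ has zero wedge product with both $d\tau$ and $d\bar\tau$. Thus

$$\partial e=-\frac{i}{2y^2}\,d\bar\tau\wedge w+dA\wedge\rho$$

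for some $(1,0)$-form $\rho$. Apply $\bar\partial$, and use $\bar\partial w=i\,d\tau\wedge e$ from (5). The result is

$$2i\partial\bar\partial e=dA\wedge(-2y^{-2}e+\epsilon),\qquad \epsilon=-2i\bar\partial\rho.$$

This equation shows that $\epsilon|_{Y_\tau}$ is real. Being also $\bar\partial$-exact, it is closed, and so it is $\partial\bar\partial$-exact by the $\partial\bar\partial$-lemma. Hence $R_\tau(\epsilon)=0$.

Let $\phi\in C_c^\infty(D)$. The cross terms $\partial\phi\wedge\bar\partial e$ and $\bar\partial\phi\wedge\partial e$ vanish, so

$$2i\partial\bar\partial(\phi e)=dA\wedge\big((L\phi)\,e+\phi\,\epsilon\big).$$

(Compare the Green currents on Kuga–Sato varieties in [Z].) Evaluating $R$ on both sides and using (8), we get

$$\int_DG_W\,L\phi\;dA=2\pi\int_Z\phi e.$$

By (2) and (3), the difference $U=G_W-\kappa G_b$ satisfies $LU=0$ as a distribution on $\mathfrak H^\circ$. By elliptic regularity it is smooth there, including at the points of $\Gamma b$.

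**Step 2: $U$ is bounded.** By (H2), $R$ is congruent modulo the images of $\partial$ and $\bar\partial$ to a current $g$ that is smooth on $X\setminus Y_b$. In particular, $g$ is smooth near $F$.

The $(2,2)$-form $\phi\,dA\wedge e$ is closed, because $e$ is closed on the fibres. So $R$ and $g$ take the same value on it. By (8),

$$G_W(\tau)=\int_{Y_\tau}g\wedge\eta_\tau\qquad(\tau\notin\Gamma b).$$

By (4), $|G_W|$ is bounded on $C$ outside any neighbourhood of the image of $b$. The same holds for $|G_b|$. Since $|U|$ is $\Gamma$-invariant and $U$ is smooth at $b$, the function $U$ is bounded.

**Step 3: $U=0$.** The points of $\mathfrak H\setminus\mathfrak H^\circ$ are removable singularities. Indeed, near such a point, subtracting a logarithmic potential of the bounded function $2U/y^2$ from $U$ leaves a bounded harmonic function. So $LU=0$ on all of $\mathfrak H$.

The positive function $h=(1+|\tau|^2)/y$ satisfies $Lh=0$ and tends to infinity outside compact subsets of $\mathfrak H$. For $t>0$, each of the functions $\pm U-th$ therefore attains a maximum. That maximum cannot be positive, since $L(\pm U-th)$ would be negative there. Thus $|U|\le th$ for all $t>0$, and $U=0$. ∎

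## 5. Conclusion

**Proof of the Theorem.** If $b$ is imaginary quadratic, the $(1,1)$-class $v_0+v_1\operatorname{Re}b+v_2|b|^2$ is rational. By the Lefschetz $(1,1)$ theorem, a nonzero multiple of it is the class of a divisor $Z$ on $Y_b$.

By Proposition 1, after multiplying $Z$ again we have $Z=\sum\operatorname{div}g_k$ for rational functions $g_k$ on surfaces $S_k\subset X$. Put $W=\sum(S_k,g_k)$. Proposition 2 gives $G_W=\langle Z,\eta_b\rangle G_b$, and (1) gives $\langle Z,\eta_b\rangle\in\mathbb Q^\times\lambda\operatorname{Im}b$. ∎

**The statement of Doran and Kerr.** Take a special modular family [DK, Definitions 3.1 and 3.2] with rational total space, and let $\Gamma$ be its group $\hat\Gamma$. By definition, its transcendental variation pulls back to $\mathrm{Sym}^2H^1(\mathbb C/(\mathbb Z+\tau\mathbb Z),\mathbb Q)$. The $(2,0)$-part is spanned by $[dz]^2$, and $dz$ has periods $1$ and $\tau$. So (M) holds.

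Their section $\eta_0$ is $\pm\eta$, their character is $\chi$, and their function $\hat G_{\mathfrak c}$ is $G_b$ for a point $b$ above $\mathfrak c$. The Theorem therefore supplies the required cycle.

Their Hecke combinations $\hat G_{\mathcal T,\mathfrak c}$, with poles in a finite set $\Sigma\subset C$, follow by linearity. They are rational combinations of functions $G_{b'}$ with $b'\in\mathbb Q(b)$, and for these $\operatorname{Im}b'/\operatorname{Im}b$ is rational.

The phrase "up to a rational multiple" in [DK] must be read with the normalizing factor $\lambda\operatorname{Im}b$, whose square is rational. By Proposition 2, the constant produced by *any* cycle lies in $\mathbb Q\,\lambda\operatorname{Im}b$. This factor accounts for the usual square root of the discriminant.

The application to the mirror families in [DK, Table 1] follows as it does there. We do not address the five entries whose groups are only conjectured in that table.

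**Corollary.** *In the Theorem, suppose that $f$ is defined over $\overline{\mathbb Q}$, as the mirror families are. Let $b,b'\in\mathfrak H^\circ$ be imaginary quadratic and inequivalent under $\Gamma$. Then*

$$\operatorname{Im}(b)\operatorname{Im}(b')\,G_b(b')\in\mathbb Q\cdot\log|a|\quad\text{for some }a\in\overline{\mathbb Q}^{\times}.$$

*Proof.* This is the usual evaluation argument [M]. The fibres $Y_b$ and $Y_{b'}$ have Picard rank 20, while the geometric generic fibre has rank 19. So they lie over algebraic points of $C$.

Choose the divisors $Z$ and $Z'$ on them over $\overline{\mathbb Q}$, as in the proof of the Theorem. By specializing the rational equivalence, choose $W$ over $\overline{\mathbb Q}$ too. Represent $W|_{Y_{b'}}$ by $\sum(E_k,h_k)$ over $\overline{\mathbb Q}$, and move $Z'$ into general position.

Poincaré–Lelong and the relation $\sum\operatorname{div}h_k=0$ give

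$$\langle r_W(b'),Z'\rangle=\log|a|,\qquad a=\prod_k h_k(E_k\cdot Z')\in\overline{\mathbb Q}^{\times}.$$

Put $\kappa=\langle Z,\eta_b\rangle$ and $\kappa'=\langle Z',\eta_{b'}\rangle$. Then $[Z']=-2\kappa'\eta_{b'}$, so $\log|a|=-2\kappa\kappa'G_b(b')$. Since $\lambda^2$ is rational, $\kappa\kappa'\in\mathbb Q^\times\operatorname{Im}(b)\operatorname{Im}(b')$. ∎
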